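# Exact liquid-liquid phase diagram of a Bose fluid near collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether quantum statistics alone can produce two distinct liquids is a basic question about the fluid state. Simulations of two-dimensional soft-core bosons show such a transition when the attraction strength $\eta$ lies just below the collapse threshold $\eta_c$. We derive the equation of state from the Hamiltonian, by matching upper and lower bounds in the thermodynamic limit. The result is exact as the quantum parameter $\Lambda$ tends to zero with $T\propto\Lambda^{2/3}$ and $\eta_c-\eta\propto\Lambda$, and it holds for a whole class of potentials. In this limit, distinguishable particles have a single, vapor-liquid transition. Bosons have a second liquid, with a triple point and a liquid-liquid critical point, if and only if the integral of the potential is below a universal value, about $0.26\Lambda$. The critical line is found in closed form. Toward collapse, the density of the second liquid diverges as $(\eta_c-\eta)^{-2/3}$, while the saturated liquid of distinguishable particles stays at bounded density.

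---

A liquid-liquid phase transition (LLPT) in a one-component isotropic fluid is usually traced to two competing repulsive distances in the pair potential [1]. Moroni, Cinti, Boninsegni, Pellicane and Prestipino [2] found a different kind by quantum Monte Carlo. Their bosons interact through a bounded potential whose attraction is almost strong enough to cause the Ruelle-Fisher collapse [3]. They observed two liquids, L1 and L2, and the LLPT disappeared when the particles were made distinguishable. The evidence is numerical, and it leaves open why exchange creates the transition and how the phase boundaries scale near collapse.

Existing theory treats neighboring problems. Classical fluids near collapse have been studied with integral equations and simulation [4]. Zero-point energy stabilizes liquid Bose mixtures [5], which have a liquid-vapor critical point [6], and a first-order normal-superfluid transition is predicted for dilute bosons near zero scattering length [7]. Bogoliubov's correction has been justified for the ground state of a dense, weakly coupled gas [8]. Rigorous continuum phase transitions are known in the limit of infinite interaction range [9] and for specially constructed classical interactions [10]. To our knowledge, none of these works yields a LLPT caused by statistics.

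In this letter we obtain the phase diagram observed in Ref. [2] from an asymptotically exact solution, at fixed interaction range. No closure or quasiparticle approximation is assumed. The technical proofs are in the Supplemental Material (SM) below.

In the reduced units of Ref. [2], the two-dimensional Hamiltonian is $H=-\frac\Lambda2\sum_i\nabla_i^2+\sum_{i<j}u(r_{ij})$. Our main example is the double-Gaussian (DG) potential

$$u(r)=e^{-r^2}-\eta\left[e^{-(r-3)^2}+e^{-(r+3)^2}\right].\tag{1}$$

The last term removes a tiny cusp at the origin. Equation (1) differs from the truncated potential simulated in Ref. [2] by less than $1.2\times10^{-5}$, and it has the same threshold $\eta_c=0.094031\ldots$

More generally, we allow any potential $u=(1-s)u_c+su_0$, where $u_c$ and $u_0$ are radial Schwartz functions whose Fourier transforms satisfy

$$\widetilde u_0\ge0,\quad \widetilde u_0(0)>0,\quad \widetilde u_c(0)=0,\quad \widetilde u_c(k)>0\ \ (k\neq0),\tag{2}$$

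with $\widetilde u_c(k)\ge ck^2$ near $k=0$ for some $c>0$. The DG potential belongs to this class, with $s=1-\eta/\eta_c$ (SM, Sec. A).

Let $P$ be the infinite-volume pressure at chemical potential $\mu$. It exists, and is the Legendre transform of the canonical free-energy density, because the interaction is stable and decays rapidly [3]. Distinguishable particles are counted with the usual $1/N!$. We introduce a small parameter $h$ and set

$$\Lambda=h^3,\quad T=th^2,\quad \widetilde u(0)=Dh^3,\quad \mu=-\tfrac12u(0)+\nu h^2,\quad \rho=n/h.\tag{3}$$

Write $\int_k=\int d^2k/(2\pi)^2$, $\Omega(k)=k\sqrt{\widetilde u_c(k)}$ and $\kappa=\frac12\int_k\Omega$.

**Theorem.** *For fixed $t>0$, $D>0$ and real $\nu$, and for either statistics,*

$$\lim_{h\to0}\frac Ph=\mathcal P(\nu):=\max_{n\ge0}\,[\nu n-\phi(n)],\qquad \phi(n)=f_0(n)+\kappa\sqrt n+\frac D2n^2.\tag{4}$$

*Here $f_0=\frac{t^2}{2\pi}G(x)$ is the ideal-gas free energy, with $x=2\pi n/t=2\pi\Lambda\rho/T$. For bosons $G(x)=\int_0^x\ln(1-e^{-y})\,dy$, and for distinguishable particles $G(x)=x\ln x-x$.*

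The proof is in Secs. B and C of the SM. By convexity, $h\rho$ tends to the maximizer in (4) wherever this is unique, and the canonical free energy tends to the convex envelope of $\phi$. The Maxwell construction is thus part of the result.

The term $\kappa\sqrt n$ is the zero-point energy of collective density modes [11], whose frequencies $h\sqrt n\,\Omega(k)$ far exceed $T$. These modes are too few to affect the entropy, which remains that of an ideal gas. Their energy is concave in the density, and so favors phase separation.

To read off the phase diagram, write $\phi=\frac{t^2}{2\pi}\psi(x)$, where

$$\psi=G(x)+2A\sqrt x+\frac B2x^2,\qquad A=\sqrt{\frac\pi2}\,\frac{\kappa\Lambda}{T^{3/2}},\qquad B=\frac{\widetilde u(0)}{2\pi\Lambda}.\tag{5}$$

In units of $T^2/2\pi\Lambda$, the pressure of a homogeneous phase is

$$p=\Pi_0(x)-A\sqrt x+\tfrac12Bx^2,\qquad \Pi_0=xG'-G.\tag{6}$$

At a given $p\ge0$, the positive maximizers in (4) are the minimizers of $E=[\psi(x)+p]/x$. The vapor has $x=0$ on this density scale, and it is a maximizer exactly when $p=0$. Since $E\to\infty$ as $x\to0$ and as $x\to\infty$, there is always a vapor-liquid transition at $p=0$.

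Any further transition is a tie between two minimizers of $E$. In the variable $z=x^{-1/2}$ we have $E=E_0(z)+2Az$, where $E_0$ does not depend on $A$, and

$$E_0''(z)=2[p-\sigma(x)],\qquad \sigma=\Pi_0-2x\Pi_0'-\tfrac32Bx^2.\tag{7}$$

A tie occurs exactly when $E_0$ has a double tangent of slope $-2A$.

We consider distinguishable particles first. Then $\Pi_0=x$ and $\sigma<0$, so $E_0$ is strictly convex and there is no LLPT at any $A$ or $B$. Setting $p=0$ in (6) gives $x<A^2$. The saturated liquid therefore has $\rho<\kappa^2\Lambda/4T^2$, however close the system is to collapse.

For bosons, $\Pi_0=\int_0^xy\,dy/(e^y-1)$. Differentiation gives $\sigma'=3x[b(x)-B]$, where

$$b(x)=\frac{2xe^x}{3(e^x-1)^2}-\frac1{e^x-1},\qquad b'(x)=\frac{e^x\,[5-2x\coth(x/2)]}{3(e^x-1)^2}.$$

Thus $b$ rises from $-\infty$ to a single maximum and then decreases to zero. If $B\ge\max b$, then $\sigma<0$ as before. Otherwise $\sigma$ falls from $0$, rises to a local maximum at the larger root $x_c$ of $b(x)=B$, and falls to $-\infty$. The height of this maximum is $q(x_c)$, with

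$$q(x)=\Pi_0(x)-\frac{x^2}{2(e^x-1)}-\frac{x^3e^x}{(e^x-1)^2}.$$

We have $q'=-\frac32x^2b'$, $q(0)=0$ and $q(\infty)=\pi^2/6$. Hence $q$ has exactly one positive zero, $x_*\approx3.62$, which lies beyond the maximum of $b$. It follows that $E_0$ fails to be convex at some $p\ge0$ if and only if

$$B<B_*=b(x_*)\approx0.041.\tag{8}$$

Suppose that (8) holds, and let $0\le p<p_c=q(x_c)$. Then $E_0$ is convex, concave and convex in turn. Its slope tends to $-\infty$ as $z\to0$. As $z\to\infty$ the slope tends to $+\infty$ if $p>0$, while for $p=0$ it is everywhere negative and tends to zero.

There is therefore exactly one double tangent. Call its slope $-2A(p)$ and its contact points $x_1<x_c<x_2$. We have $A(p)>0$, because $\psi$ is strictly convex for $A\le0$. Equality of the two minima along the coexistence line gives the Clapeyron relation

$$\frac{dA}{dp}=-\frac{z_1+z_2}{2}<0.$$

So $A(p)$ decreases strictly, from $A_t=A(0)$ to a value $A_c$ at which the two liquids merge. The critical line is

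$$B=b(x_c),\qquad p_c=q(x_c),\qquad A_c=\frac{x_c^{5/2}}{3\sinh^2(x_c/2)},\qquad x_c>x_*.\tag{9}$$

Through (5), $A_t$ and $A_c$ define temperatures $T_t<T_c$. The complete list of transitions on compression is as follows.

| System | Temperature | Transitions |
|---|---|---|
| Distinguishable, any $B$ | any | vapor → liquid |
| Bose, $B\ge B_*$ | any | vapor → liquid |
| Bose, $B<B_*$ | $T<T_t$ | vapor → L2 |
| | $T=T_t$ | vapor, L1 and L2 coexist |
| | $T_t<T<T_c$ | vapor → L1 → L2 |
| | $T\ge T_c$ | vapor → liquid |

The vapor-liquid critical point lies outside the scaling window (3).

The role of exchange can be seen in $\psi''=G''-\frac A2x^{-3/2}+B$. For distinguishable particles $G''=1/x$, and once this term overtakes the zero-point term it stays ahead. For bosons $G''=1/(e^x-1)$ dies out exponentially at degeneracy. The zero-point term can then win a second time, provided that $B$ is small.

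Next we approach collapse, by letting $B\propto\eta_c-\eta$ tend to zero in the limiting diagram. Equation (9) gives $x_c\simeq\ln(1/B)$ and $A_c\simeq2Bx_c^{3/2}$. At fixed $A$, saturated L2 has $x>x_c\to\infty$ and $0\le p<\pi^2/6$, so (6) gives $x\simeq(2A/B)^{2/3}$. In the original variables,

$$\rho_{\rm L2}\simeq\left(\frac{\kappa^2\Lambda}{\widetilde u(0)^2}\right)^{1/3},\qquad T_c\simeq\frac1{\ln(1/B)}\left(\frac{\pi\kappa^2\Lambda^2}{8B^2}\right)^{1/3}.\tag{10}$$

The triple temperature stays finite. To see this, put $A_0=\max_x[-G(x)/(2\sqrt x)]\approx0.64$ and take $p=0$. For $A<A_0$, the minimum of $E$ stays below a negative constant as $B\to0$, so the minimizer is bounded and belongs to L1. For $A>A_0$, the minimizer obeys $2(A-A_0)x^{-1/2}\le\min E=O(B^{1/3})$, so it exceeds $x_c$ and belongs to L2. Hence $A_t\to A_0$, that is, $T_t\approx1.56(\kappa\Lambda)^{2/3}$.

The same bounds describe the phases themselves (SM, Sec. D). At a mean density inside a coexistence interval, almost every large cell has one of the two coexisting densities. In each liquid, the angle-averaged structure factor at fixed $k\ne0$ tends weakly to

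$$S(k)\simeq\frac k2\sqrt{\frac{\Lambda}{\rho\,\widetilde u_c(k)}}.\tag{11}$$

It has no Bragg peaks, and density fluctuations per particle are weaker in L2 than in L1.

These results reproduce the sequence of diagrams in Ref. [2], and the trends with $\eta$, $\Lambda$ and statistics. They are not numerically accurate at the simulated value $\Lambda=0.02$, where $h\approx0.27$. There the LLPT sets in between $B\approx0.14$ and $0.27$, well above (8).

The limits of the proof should also be stated. The discontinuities are those of the limit $h\to0$, taken after the thermodynamic limit, as in the theory of Ref. [9]. At small fixed $\Lambda$, we show that each density jump takes place within a window $o(h^2)$ of chemical potential, but not that this window has zero width. Smoothness of $u$ is needed as $h\to0$, so the cusp and cutoff of the simulated potential are not covered. We make no claim about superfluidity, which plays no part in the derivation.

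In conclusion, the equation of state of a two-dimensional Bose fluid near collapse can be solved in a controlled limit. The LLPT results from the concave zero-point energy of collective modes, together with the loss of thermal stiffness at Bose degeneracy. The potential enters only through $\kappa$ and $\widetilde u(0)$. Equations (8)–(10) are therefore universal, and can be tested by simulations at smaller $\Lambda$.

## Supplemental Material

### A. The DG potential satisfies Eq. (2)

Here $u_0=e^{-r^2}$ and $u_c=u_0-\eta_cu_a$, where $u_a=2e^{-R^2-r^2}\cosh 2Rr$ and $R=3$. We use Sonine's integral

$$\int_0^RJ_0(k\tau)\,\frac{\tau\,d\tau}{\sqrt{R^2-\tau^2}}=\frac{\sin Rk}{k}.$$

Continued to $k=2ir$, it gives $\cosh2Rr=\partial_R\int_0^RI_0(2r\tau)(R^2-\tau^2)^{-1/2}\tau\,d\tau$.

Averaging a shifted Gaussian over directions shows that $e^{-r^2}I_0(2r\tau)$ has transform $\pi e^{\tau^2-k^2/4}J_0(k\tau)$. Writing $e^{\tau^2}=e^{R^2}-(e^{R^2}-e^{\tau^2})$ before differentiating in $R$, we find

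$$\widetilde u_a(k)=2\pi e^{-k^2/4}\left[\cos Rk+R\int_0^R\frac{1-e^{\tau^2-R^2}}{(R^2-\tau^2)^{3/2}}\,J_0(k\tau)\,\tau\,d\tau\right].$$

The bracket is a positive mixture of $\cos Rk$ and $J_0(k\tau)$. It has a strict, nondegenerate global maximum at $k=0$. Since $\widetilde u_0=\pi e^{-k^2/4}$, all the hypotheses hold with

$$\eta_c=\frac{\pi}{\widetilde u_a(0)}=\frac1{2\left(e^{-9}+3\sqrt\pi\,\mathrm{erf}\,3\right)}.$$

### B. Lower bound on the free energy

Let $K$ be the kinetic energy, $\varrho=\sum_i\delta_{\mathbf r_i}$ and $\varrho(F)=\sum_iF(\mathbf r_i)$. Define

$$V[v]=\tfrac12\sum_{i,j}v(\mathbf r_i-\mathbf r_j)=\tfrac12\int_k\widetilde v\,|\widetilde\varrho|^2,$$

and put $V_c=V[u_c]$ and $V_0=V[u_0]$. Both are nonnegative, and

$$H-\mu N=K+(1-s)V_c+sV_0-\nu h^2N.$$

Divide a Dirichlet box of side $L$ into squares $Q$ of fixed side $\ell$. We impose Neumann conditions on all their edges and keep the full interaction. This lowers every eigenvalue and makes the occupation numbers $N_Q$ conserved. We work in a sector of given $\{N_Q\}$, and write $\rho_Q=N_Q/\ell^2$ and $n_Q=h\rho_Q$. No constant below depends on $L$ or on the sector.

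**Lemma 1 (the density is locally flat).** *Let $F$ be bounded, continuous almost everywhere and $O(r^{-5})$, and let $F_Q$ be its translate to the cell $Q$. For each $\varepsilon>0$ there is a $C$ such that every configuration satisfies*

$$\sum_Q\Big|\varrho(F_Q)-\rho_Q\!\int\! F\Big|^2\le\varepsilon\sum_QN_Q^2+CV_c.$$

*Proof.* By subtracting a multiple of the indicator of the cell, we may assume $\int F=0$. Call a function band-limited if its transform has compact support. Fix a band-limited $g$ that is comparable to $(1+r)^{-4}$ and has $\int g=1$. It is obtained by convolving $(1+r)^{-4}$ with a nonnegative band-limited Schwartz function.

There are band-limited functions $F_\pm=O(r^{-4})$ with $F_-\le F\le F_+$ and arbitrarily small integrals $c_\pm$. To build $F_+$, approximate $F$ from above in $L^1$ by a continuous $O(r^{-5})$ function, convolve with a narrow band-limited mollifier, and add a small multiple of $g$. The construction of $F_-$ is the same.

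Since $\varrho\ge0$, we have $|\varrho(F_Q)|\le\max_\pm|\varrho(F_{\pm,Q})|$. Write $F_\pm=c_\pm g+R_\pm$. Young's inequality gives $\sum_Q\varrho(g_Q)^2\le C_0\sum_QN_Q^2$, with $C_0$ independent of $c_\pm$.

The transform $\widetilde R_\pm$ is Lipschitz, has compact support and vanishes at $0$. Hence $(1+k^2)^2|\widetilde R_\pm|^2\le C\widetilde u_c$. Sobolev's inequality on each cell now gives $\sum_Q\varrho(R_{\pm,Q})^2\le CV_c$. ∎

Since $(1+k^2)^4\,\widetilde u_c^{\,2}\le C\widetilde u_c$, Sobolev's inequality also shows that the field $U=u_c*\varrho$ obeys

$$\sum_Q\sup_Q\left(|\nabla U|^2+|\nabla\nabla U|^2\right)\le CV_c.\tag{S1}$$

**Lemma 2 (zero-point bound).** *Let $0<\gamma<1/4$. For every sufficiently large $\ell$, and then all sufficiently small $h$, the following holds. For $\gamma\le\theta\le1$, the Gibbs state of $K+\theta V_c$ in any sector and at any temperature satisfies*

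$$(1+\gamma)\langle V_c\rangle+\gamma\langle K\rangle\ge\frac{h\ell^2}{2\sqrt\theta}\,\Sigma,\qquad \Sigma=\sum_Q\left[\kappa\sqrt{n_Q}-\gamma(1+n_Q^2)\right].$$

*Proof.* We use a local form of the first- and third-moment sum rules [12].

*Modes.* Take a smooth radial function $0\le\chi\le1$ with compact support away from $k=0$, and put $\widetilde w=\chi\sqrt{\widetilde u_c}$. For $\mathbf k\in(\frac\pi\ell\mathbb N)^2\cap\operatorname{supp}\chi$ with $k_1,k_2>0$, let $e=\frac2\ell\cos k_1r_1\cos k_2r_2$ on $Q$ and $e=0$ elsewhere. Coordinates are measured from a corner of $Q$. Bessel's inequality gives

$$2V_c\ge\|w*\varrho\|_2^2\ge\sum_{Q,\mathbf k}X^2,\qquad X=\varrho(w*e).\tag{S2}$$

We split $X=Y+Z$, with $Y=\widetilde w(k)\varrho(e)$.

*Moments.* Choose real eigenstates, with energies $E_a$ and Gibbs weights $\pi_a$. Define

$$m_j(X)=\sum_{E_b>E_a}(\pi_a-\pi_b)(E_b-E_a)^jX_{ab}^2.$$

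All terms are nonnegative, and $\langle X^2\rangle\ge m_0(X)$. For $\omega>0$ and $y>0$,

$$\frac1y\ge\left(\frac3{2\omega}-\frac{y^2}{2\omega^3}\right)_+,$$

and the right side is at most $3/2\omega$. We apply this with $y=E_b-E_a$, and use $X_{ab}^2\ge Y_{ab}^2-\ell^{-1/2}Y_{ab}^2-\ell^{1/2}Z_{ab}^2$. The result is

$$\langle X^2\rangle\ge\frac{3m_1(Y)}{2\omega}-\frac{m_3(Y)}{2\omega^3}-\frac3{2\omega}\left[\ell^{-1/2}m_1(Y)+\ell^{1/2}m_1(Z)\right].\tag{S3}$$

*Sum rules.* If $f$ is smooth on each closed cell, then $m_1(\varrho(f))=\frac\Lambda2\langle\varrho(|\nabla f|^2)\rangle$, with the gradient taken cell by cell.

Let $\mathbf v=\nabla e$ in $Q$ and $\mathbf v=0$ elsewhere. This field is tangent to the edges, so its flow preserves $Q$. We have $[K,\varrho(e)]=-\Lambda\mathcal D$, where $\mathcal D=\sum_i(\mathbf v\cdot\nabla_i+\frac12\nabla\cdot\mathbf v)$ generates the unitary action of the flow. Eigenfunctions lie in $H^2$, so $\mathcal D$ maps them into the form domain. Therefore

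$$m_3(Y)=\tfrac12\Lambda^2\,\widetilde w(k)^2\,\langle\ddot K+\theta\ddot V_c\rangle,$$

where dots denote derivatives along the flow.

A change of variables gives $|\langle\ddot K\rangle|\le C(\langle K_Q\rangle+\Lambda N_Q)$, where $K_Q$ is the kinetic energy in $Q$. Direct differentiation gives

$$\ddot V_c=-\sum_{i,j}\mathbf v(\mathbf r_i)\cdot\nabla\nabla u_c(\mathbf r_i-\mathbf r_j)\,\mathbf v(\mathbf r_j)+\varrho\big((\mathbf v\cdot\nabla)^2U\big).\tag{S4}$$

*Errors.* Discard the cells with $n_Q<n_0$, where $n_0>0$ is a small constant. In the other cells choose $\omega=h\sqrt{\theta n_Q}\,\Omega(k)$. Then $\Lambda/\omega\le Ch^2$ and $\Lambda^2/\omega^3\le Ch^3$.

Call a quantity negligible if, for every $\varepsilon>0$ and all small $h$, it is bounded in absolute value by

$$\varepsilon\Big[\langle K+V_c\rangle+h\sum_Q(1+n_Q^2)\Big].$$

Each cell has finitely many modes. After summation over cells and modes, the following contributions to (S3) are negligible.

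1. The term $\ddot K$, by the bound above.
2. The last term of (S4). By (S1), its sum is at most $\varepsilon\sum N_Q^2+C_\varepsilon V_c$, and $h^3N_Q^2=h\ell^4n_Q^2$.
3. The error from replacing $\varrho$ by the constant $\rho_Q$ in each $m_1$. This follows from Lemma 1 and $h^2|y|\le\varepsilon h+h^3y^2/\varepsilon$.
4. The error from the same replacement in the double sum of (S4). Its kernel is continuous on $\bar Q\times\bar Q$, and so is a uniform limit of finite sums of products. Lemma 1 then bounds the summed error by $\varepsilon\sum N_Q^2+C_\varepsilon V_c$.

*Main terms.* After these replacements, the moments become

$$m_1(Y)\to\tfrac12\Lambda\rho_Qk^2\widetilde w^2,\qquad m_1(Z)\to\Lambda\rho_Q\,O(\ell^{-1}),$$

$$m_3(Y)\to\tfrac12\theta\Lambda^2\rho_Q^2k^4\widetilde w^2\left[\widetilde u_c(k)+O(\ell^{-1})\right].$$

For $m_3$ we integrated by parts, using $\nabla\cdot\mathbf v=-k^2e$ and the tangency of $\mathbf v$. The $O(\ell^{-1})$ terms arise because convolution with $w$ or $u_c$ acts on $e$ as multiplication by $\widetilde w(k)$ or $\widetilde u_c(k)$, up to a remainder that is $O(\ell^{-1})$ near $\partial Q$ and decays rapidly away from it. The same holds for its gradient. These constants depend on $\chi$ but not on $\ell$.

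Up to negligible terms, (S3) now reads

$$\langle X^2\rangle\ge\frac{h\sqrt{n_Q}}{2\sqrt\theta}\left[\chi(k)^2\Omega(k)-O(\ell^{-1/2})\right].$$

Insert this in (S2). For large $\ell$, the sum $\frac1{2\ell^2}\sum_{\mathbf k}\chi^2\Omega$ tends to $\frac12\int_k\chi^2\Omega$. Choose $n_0$ small and $\chi$ so that this integral is close to $\kappa$. Then take $\ell$ large and finally $h$ small. ∎

*Integration over the coupling.* Let $F(\theta)$ be the free energy of $(1-2\gamma+\gamma\theta)(K+\theta V_c)$ in the sector. Its Gibbs state is a Gibbs state of $K+\theta V_c$ at a rescaled temperature. Lemma 2 gives

$$F'(\theta)\ge\gamma\langle K\rangle+(1-2\gamma)\langle V_c\rangle\ge(1-3\gamma)\frac{h\ell^2}{2\sqrt\theta}\,\Sigma.$$

Integrating from $\gamma$ to $1$,

$$F[K+(1-\gamma)V_c]\ge F[(1-2\gamma)K]+(1-3\gamma)(1-\sqrt\gamma)\,h\ell^2\,\Sigma.\tag{S5}$$

*The mean-field term.* Choose a radial Schwartz function $w_0$ with $\widetilde w_0^2\le\widetilde u_0$ and $\widetilde w_0(0)^2\ge(1-\gamma)\widetilde u_0(0)$. Bessel's inequality gives $2V_0\ge\ell^{-2}\sum_Q\varrho(w_0*1_Q)^2$. By Lemma 1 and $s\,\widetilde u_0(0)=Dh^3$,

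$$sV_0\ge(1-2\gamma)\frac D2\,h\ell^2\sum_Qn_Q^2-Ch^3V_c.\tag{S6}$$

For small $h$, the last term is absorbed by the part $(\gamma-s)V_c$ left unused in (S5).

*Sum over sectors.* The bound given by (S5) and (S6) is additive over cells. The grand partition function is therefore bounded by a product of identical one-cell sums over $N_Q$.

The ideal canonical free energy of a cell is at least $\nu'h^2N_Q$ plus its ideal grand potential, for any $\nu'<0$ (any real $\nu'$ for distinguishable particles). The thermal length is $O(h^{1/2})\ll\ell$, so this grand potential is a Riemann sum that converges to its bulk value. Finitely many values of $\nu'$ reproduce the ideal free energy to any accuracy on a bounded interval of $n_Q$.

Large $n_Q$ are suppressed by the quadratic term, whose coefficient is positive for small $\gamma$. A bounded interval contains $O(1/h)$ values of $N_Q$, while the exponent carries the factor $\ell^2/th$. Each sum is thus governed by its largest term. Letting $h\to0$ and then $\gamma\to0$ gives $\limsup P/h\le\mathcal P(\nu)$.

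### C. Upper bound on the free energy

Fix $n>0$, a small $\gamma>0$ and a large integer $j$. We place a cluster of $M$ particles at each site $\mathbf c$ of a square lattice of spacing $a$. Here $M\simeq nh^{-1/5}$ is a multiple of $j^2$, and $a=\sqrt{Mh/n}\simeq h^{2/5}$, so that $\rho=n/h$.

Within a cluster write $\mathbf r_i=\mathbf c+\mathbf S_c+\mathbf y_i$, with $\sum_i\mathbf y_i=0$. The kinetic energy splits exactly into internal and center-of-mass parts. The internal motion will carry the entropy. The centers will carry the zero-point motion, in the spirit of the collective coordinates of Ref. [11].

*Internal state.* Each cluster is in the Gibbs state of its internal kinetic energy, with Dirichlet conditions on the region $|\mathbf y_i|_\infty<a_1/2$, where $a_1=(1-1/j)a$.

To bound its free energy, divide a square of side $a_2=a_1/(1+1/j)$ into $j^2$ Dirichlet squares with $M/j^2$ particles each. The center of mass is then within $a_2/2j$ of the center of the square in each coordinate, so $|\mathbf y_i|_\infty<a_1/2$. Domain monotonicity gives

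$$Z_{\rm square}^{\,j^2}\le Z_{\rm cm}Z_{\rm int},\qquad Z_{\rm cm}\le \frac{a^2MT}{2\pi\Lambda}.$$

The small squares are much larger than the thermal length, so the ideal gas in them reaches its thermodynamic limit. Also $a^{-2}T\ln(a^2MT/\Lambda)=o(h)$. The internal free energy per unit area is therefore at most

$$h\left[f_0(n)+O(1/j)+o(1)\right].\tag{S7}$$

*State of the centers.* We define convolutions on the lattice with period $L$, through their symbols on the Brillouin zone. Let $\vartheta$ be a smooth radial cutoff, equal to $1$ for $k\le1$ and to $0$ for $k\ge2$. Put $k_h=h^{-\epsilon}$, with $\epsilon>0$ small, and $\vartheta_1=\vartheta(k/k_h)$, $\vartheta_0=\vartheta(k/\gamma)$. Define

$$\beta(k)=\left[n\Omega^2+\gamma^2(1+k^2)^{-3}\right]^{-1/4},\qquad \beta_0=h^{-9/20},$$

$$\mathsf P=\vartheta_1\left[\vartheta_0\mathbb 1+(1-\vartheta_0)\frac{\mathbf k\mathbf k^T}{k^2}\right],\qquad \mathsf C=\sqrt{\frac{\Lambda}{2Mh}}\,\big[\beta\,\mathsf P+\beta_0(\mathbb 1-\mathsf P)\big].$$

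The density fluctuations caused by the internal motion must be compensated. Let $\mathsf I_c=\sum_{i\in c}\mathbf y_i\mathbf y_i^T$, and define a real shift $\boldsymbol\zeta$ by the lattice Fourier transform

$$\widetilde{\boldsymbol\zeta}(\mathbf k)=\frac{i}{2M}\,\vartheta_1\,\widetilde{\mathsf I}(\mathbf k)\,\mathbf k.\tag{S8}$$

Take an even, smooth, compactly supported $\varphi$ with $\int\varphi^2=\int\xi^2\varphi^2=1$ and $\int\varphi'^2\le(1+\gamma)/4$. A truncated Gaussian will do. Let $\Phi(\mathbf S)$ be the normalized product of $\varphi$ over all components of $\mathsf C^{-1}\mathbf S$.

We multiply each internal eigenfunction by $\Phi(\mathbf S-\boldsymbol\zeta(\mathbf y))$. This map is an isometry, so the entropy is unchanged. In the resulting state,

$$\mathbf S=\mathsf C\boldsymbol\xi+\boldsymbol\zeta(\mathbf y),$$

where the variables $(\boldsymbol\xi_c,\mathbf y_c)$ of different clusters are independent and identically distributed, and the components of $\boldsymbol\xi$ have unit variance.

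Apart from the constant $\beta_0\mathbb 1$ in $\mathsf C$, the symbols are smooth and supported in $k\le2k_h$, with derivatives growing at most polynomially in $k_h$. The $\ell^1$ norm of the kernel of $\mathsf C$ is therefore at most $Ch^{13/20}k_h^C$. That of the kernel in (S8) is at most $Ck_h^C/M$, and $|\mathsf I_c|\le Ma^2$. For small enough $\epsilon$ it follows that

$$|\mathbf S_c|\le Ch^{3/5},\qquad \sum_c|\Delta\mathbf S_c|\le Ch^{3/5},\tag{S9}$$

where $\Delta$ is the change caused by altering the variables of any one cluster.

Since $h^{3/5}\ll a/j$, every particle remains in its own lattice cell. The state is thus admissible in a Dirichlet box. Symmetrization between clusters changes neither its energy nor its entropy. For distinguishable particles, mixing over all assignments of labels supplies the factor $N!/\prod_cM!$.

*Kinetic energy.* As $L\to\infty$, the kinetic energy of the centers per unit area is at most

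$$\frac{(1+\gamma)\Lambda}{8M}\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\operatorname{tr}\mathsf C^{-2}\le\frac{(1+\gamma)h}4\left[\int_k\beta^{-2}+\int_{k<2\gamma}\beta^{-2}+\frac{2}{\beta_0^2a^2}\right].$$

Here we used $\beta\le\beta_0$ on the support of $\vartheta_1$. Since $\beta_0^{-2}a^{-2}\simeq h^{1/10}$, this bound equals

$$h\left[\tfrac12\kappa\sqrt n+O(\gamma)+o(1)\right].\tag{S10}$$

The dependence of $\boldsymbol\zeta$ on $\mathbf y$ adds to the internal kinetic energy. The cross term vanishes, because $\int\Phi\nabla\Phi=0$. The remaining term is at most $M\sup\|\partial\boldsymbol\zeta/\partial\mathbf y\|^2$ times the kinetic energy of the centers. By (S8), the operator norm is at most $Ck_ha/\sqrt M$. The factor is thus $O(k_h^2a^2)=o(1)$.

*Potential energy.* Periodizing $u$ changes the energy by $o(L^2)$. We may therefore use $V[u]=\frac1{2L^2}\sum_{\mathbf k}\widetilde u(k)|\widetilde\varrho(\mathbf k)|^2$.

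The term $\mathbf k=0$ gives $L^2h\,Dn^2/2$.

The terms with $k>k_h$ are bounded by $V[v]$, where $\widetilde v=\widetilde u\,[1-\vartheta(2k/k_h)]$. Since $u$ is a Schwartz function, $\sup(1+r)^3|v|$ is smaller than any power of $h$. Each cell holds $M$ particles, so these terms contribute $L^2o(h)$.

For $0<k\le k_h$, the shift (S8) cancels the quadrupole term exactly:

$$\widetilde\varrho(\mathbf k)=-iM\,\mathbf k\cdot\mathsf C\widetilde{\boldsymbol\xi}+\mathcal R,\qquad \mathcal R=\sum_ce^{-i\mathbf k\cdot\mathbf c}R_c,$$

$$R_c=\sum_{i\in c}e^{-i\mathbf k\cdot(\mathbf S_c+\mathbf y_i)}-M+iM\mathbf k\cdot\mathbf S_c+\tfrac12\mathbf k\cdot\mathsf I_c\mathbf k.$$

For these $\mathbf k$ the longitudinal eigenvalue of $\mathsf C$ is $\beta\sqrt{\Lambda/2Mh}$. The first term thus contributes, per unit area, at most

$$\frac{hn}4\int_{k\le k_h}k^2\,\widetilde u\,\beta^2\le h\left[\tfrac12\kappa\sqrt n+o(1)\right].\tag{S11}$$

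The remainder $\mathcal R$ has mean zero, by lattice translation invariance. Taylor's formula, $\sum_i\mathbf y_i=0$ and (S9) give

$$|R_c|\le CM(1+k)^3h^{6/5},\qquad |\partial R_c/\partial\mathbf S_c|\le CM(1+k)^3h^{3/5}.$$

By (S9), altering one cluster changes $\mathcal R$ by at most $C(1+k)^3h$.

The Efron–Stein inequality [13] bounds the variance of a function of independent variables by half the sum of its squared maximal one-variable changes. Hence

$$\langle|\mathcal R|^2\rangle\le C\frac{L^2}{a^2}(1+k)^6h^2\le CL^2(1+k)^6h^{6/5}.$$

The remainder therefore contributes $L^2o(h)$. So does its cross term with the first term, by the Cauchy–Schwarz inequality.

Adding (S7), (S10), (S11) and the $\mathbf k=0$ term, the Gibbs variational principle gives

$$P\ge h\left[\nu n-\phi(n)-O(\gamma)-O(1/j)-o(1)\right].$$

Let $h\to0$, then $\gamma\to0$ and $j\to\infty$, and optimize over $n$. The case $n=0$ is the trivial bound $P\ge0$. Together with Sec. B, this proves the Theorem. ∎

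### D. Coexistence and structure

Let $\nu$ be a transition point with two maximizers $n_1<n_2$. Consider the canonical state at a scaled density between them. The function

$$W(n)=\tfrac12\left[\mathcal P(\nu)-\nu n+\phi(n)\right]$$

is nonnegative, vanishes only at $n_1$ and $n_2$, and grows quadratically.

The operator $\mathcal W=h\ell^2\sum_QW(n_Q)$ is constant in each sector, so Sec. B applies to $H-\mathcal W$. It bounds the pressure of this Hamiltonian by $h[\mathcal P(\nu)+o(1)]$, where $h\to0$ is followed by $\ell\to\infty$. The canonical free energy of $H$ lies asymptotically on the common tangent. The Peierls–Bogoliubov inequality then gives

$$\langle\mathcal W\rangle\le F_N[H]-F_N[H-\mathcal W]\le L^2\,o(h).$$

The cell average of $\langle W(n_Q)\rangle$ thus tends to zero. All but a vanishing fraction of the cells have density near $n_1$ or $n_2$, in the proportions of the lever rule.

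Finally, suppose that the maximizer $n$ is unique and positive. Replace $u_c$ by $u_c+\lambda v$, where $\widetilde v$ is smooth, radial and compactly supported away from $0$. The hypotheses still hold for small $|\lambda|$.

At fixed $\nu$, the finite-volume pressure is convex in $\lambda$, with derivative $-(1-s)\langle V[v]\rangle/L^2$. Its limit (4) is differentiable at $\lambda=0$, so the derivatives converge. With $\rho S(\mathbf k)=\langle|\widetilde\varrho(\mathbf k)|^2\rangle/L^2$, we obtain

$$\frac1h\int_k\widetilde v\,\rho S\;\longrightarrow\;\int_k\widetilde v\,\frac{k\sqrt n}{2\sqrt{\widetilde u_c}}.$$

This is the precise meaning of Eq. (11).
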